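\documentclass[11pt]{article}
\usepackage[margin=1.1in]{geometry}
\usepackage[T1]{fontenc}
\usepackage{amsmath,amssymb,amsthm}
\numberwithin{equation}{section}

\newtheorem{Theorem}{Theorem}[section]
\newtheorem{Lemma}[Theorem]{Lemma}
\newtheorem{Proposition}[Theorem]{Proposition}
\newtheorem{Corollary}[Theorem]{Corollary}

\newcommand{\ebar}{\overline{\varepsilon}}
\newcommand{\ve}{\varepsilon}
\newcommand{\cL}{\mathcal{L}}
\newcommand{\cM}{\mathcal{M}}
\newcommand{\cA}{\mathcal{A}}
\newcommand{\cR}{\mathcal{R}}
\newcommand{\BC}{\mathbb{C}}
\newcommand{\BR}{\mathbb{R}}

\title{An Inductive Proof of the Spectral Theorem\\ for the Nazarov--Sklyanin Lax Operator}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Mickler and Moll showed that the Nazarov--Sklyanin Lax operator $\cL$ splits $F[w]$, where $F$ is the ring of symmetric functions, into cyclic subspaces generated by the Jack polynomials $j_\lambda$. The eigenvalues on each subspace are the contents of the addable corners of $\lambda$. Their proof starts from the diagonalization of the quantum Benjamin--Ono hierarchy by Nazarov and Sklyanin. We give a short proof, by induction on the degree, which does not use that result. It consists of one commutator and the diagonalization of a bordered diagonal matrix. About Jack polynomials we need only (1) their orthogonality and normalization, (2) their Laplace--Beltrami eigenvalue, and (3) the fact that multiplication by $p_1$ adds a box. The Nazarov--Sklyanin theorem and Kerov's formula for the Pieri coefficients follow at once.
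\end{abstract}

\section{Introduction and statement of results}

Nazarov and Sklyanin \cite{NS2} found a Lax operator $\cL$ such that the top-left entries of its powers are diagonal in the basis of Jack polynomials, and they computed the eigenvalues. From this result Mickler and Moll \cite{MM} deduced the spectral decomposition of $\cL$ itself, which is Theorem~\ref{main} below. They also observed that the two results are equivalent. The substance of their proof therefore lies in the long symmetric function calculations of \cite{NS2} and of the earlier paper \cite{NS1} on which it rests.

In this paper we prove Theorem~\ref{main} directly. An eigenbasis in degree $n-1$, multiplied by $w$, splits $\cL$ in degree $n$ into small blocks, one for each partition. The Laplace--Beltrami operator then identifies the eigenvalues of each block. We use neither the commuting hierarchy nor any formula for Jack norms or Pieri coefficients.

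\subsection{The Lax operator}

Fix $\ebar\in\BR$ and $\hbar>0$. Let $F=\BC[V_1,V_2,\dots]$, and put $V_{-k}=\hbar k\,\partial/\partial V_k$ for $k\ge1$. We grade $F[w]$ by $\deg V_k=k$ and $\deg w=1$, and write $\pi_0\colon F[w]\to F$ for evaluation at $w=0$. The Lax operator is
\[
\cL=\ebar\,w\partial_w+\sum_{k\ge1}V_{-k}w^k+\sum_{k\ge1}V_k\,\pi w^{-k},
\]
where $\pi$ deletes negative powers of $w$. That is, for $f\in F$ and $m\ge0$,
\begin{equation}\label{L}
\cL(fw^m)=m\ebar\,fw^m+\sum_{a\ge1}(V_{-a}f)\,w^{m+a}+\sum_{a=1}^{m}V_af\,w^{m-a}.
\end{equation}

Give $F[w]$ the Hermitian inner product in which the monomials $w^m\prod_kV_k^{d_k}$ are orthogonal, with squared norms $\prod_k(\hbar k)^{d_k}d_k!$. Then $V_{-k}$ is adjoint to $V_k$, and multiplication by $w^k$ is an isometry with adjoint $\pi w^{-k}$. Hence $\cL$ is self-adjoint on each of the finite-dimensional graded components $F[w]_n$.

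\subsection{Jack symmetric functions}

Choose $\ve_1,\ve_2$ with $\ve_1+\ve_2=\ebar$ and $-\ve_1\ve_2=\hbar$. They are real and of opposite signs, so $\alpha=-\ve_1/\ve_2$ is positive. We identify $F$ with the ring of symmetric functions by taking $p_k=V_k/(-\ve_2)$ as the power sums. The inner product on $F$ then becomes the Jack inner product with parameter $\alpha$. We set
\[
j_\lambda=(-\ve_2)^{|\lambda|}J_\lambda,
\]
where $J_\lambda$ is the integral form Jack function with parameter $\alpha$ \cite{Mac,St}.

\subsection{Corners and their contents}

The box in column $c$ and row $i$ of a Young diagram is the point $(c-1,i-1)$. The content of $s=(a,b)\in\mathbb Z^2$ is $[s]=a\ve_1+b\ve_2$. Let $\cA_\lambda$ and $\cR_\lambda$ be the sets of addable and removable corners of $\lambda$. We write $\lambda+s$ and $\lambda-r$ for the diagrams obtained by adding or removing a corner, and put $\cR^+_\lambda=\cR_\lambda+(1,1)$.

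Addable and removable corners alternate along the boundary of $\lambda$, so $|\cA_\lambda|=|\cR_\lambda|+1$. Two corners of the same kind differ by $\pm(a,-b)$ with $a,b>0$. Since $\ve_1\ve_2<0$, \emph{the contents of the addable corners of $\lambda$ are distinct, and so are those of the removable corners}. Kerov's transition weights \cite{Ke} are
\begin{equation}\label{tau}
\tau_\lambda^s=\frac{\prod_{r\in\cR^+_\lambda}[s-r]}{\prod_{t\in\cA_\lambda\setminus\{s\}}[s-t]},\qquad s\in\cA_\lambda .
\end{equation}

\subsection{The spectral theorem}

Let $Z_\lambda=Z(j_\lambda,\cL)$ be the span of $j_\lambda,\cL j_\lambda,\cL^2j_\lambda,\dots$.

\begin{Theorem}[{Mickler--Moll \cite[Theorem 1.4]{MM}}]\label{main}
Let $\ebar\in\BR$ and $\hbar>0$.
\begin{enumerate}
\item[$(1)$] For every $n\ge0$ we have $F[w]_n=\bigoplus_{|\lambda|=n}Z_\lambda$.
\item[$(2)$] The spectrum of $\cL$ on $Z_\lambda$ is simple and equals $\{[s]:s\in\cA_\lambda\}$. Thus $\dim Z_\lambda=|\cA_\lambda|$.
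\item[$(3)$] For each $s\in\cA_\lambda$ there is exactly one $\psi_\lambda^s\in F[w]$ with $\cL\psi_\lambda^s=[s]\psi_\lambda^s$ and $\pi_0\psi_\lambda^s=j_\lambda$. These polynomials form a basis of $Z_\lambda$, the weights $\tau_\lambda^s$ are positive, and
\[
j_\lambda=\sum_{s\in\cA_\lambda}\tau_\lambda^s\psi_\lambda^s .
\]
\end{enumerate}
\end{Theorem}

The mechanism of the proof can be seen in degree $2$. Take the eigenfunction $V_1+\ve_2w$ of degree $1$ and multiply it by $w$ to get $e=V_1w+\ve_2w^2$. With $j_{1,1}=V_1^2+\ve_2V_2$, formula \eqref{L} gives
\[
\cL j_{1,1}=2\hbar\,e,\qquad \cL e=j_{1,1}+(\ve_1+2\ve_2)\,e .
\]
The eigenvalues of this block are $\ve_1$ and $2\ve_2$, the contents of the addable corners of $(1,1)$. In general the block of $\lambda$ has one vector $e$ for each removable corner.

\subsection{Organization of the paper}

Section~\ref{review} lists the facts about Jack polynomials that we use, and Section~\ref{proof} contains the whole proof of Theorem~\ref{main}. Section~\ref{cons} recovers the theorems of Nazarov--Sklyanin and of Kerov. Section~\ref{comments} compares the argument with earlier work. Appendix~\ref{app} gives details on the standard facts of Section~\ref{review}.

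\section{Review of three classical properties of Jack polynomials}\label{review}

In the variables $V_k$, the Laplace--Beltrami operator on $F$ is
\begin{equation}\label{D}
D=\frac1{2\hbar}\Bigg(\sum_{a,b\ge1}\big(V_aV_bV_{-a-b}+V_{a+b}V_{-a}V_{-b}\big)+\ebar\sum_{a\ge1}(a-1)V_aV_{-a}\Bigg).
\end{equation}
Put $c_\lambda=\sum_{t\in\lambda}[t]$. The following facts are in Stanley's paper \cite{St}; see also \cite[Section VI.10]{Mac}.
\begin{enumerate}
\item[(J1)] The $j_\lambda$ with $|\lambda|=n$ form an orthogonal basis of $F_n$, and the coefficient of $V_1^n$ in $j_\lambda$ is $1$.
\item[(J2)] $Dj_\lambda=c_\lambda j_\lambda$.
\item[(J3)] $V_1j_\lambda$ lies in the span of the $j_{\lambda+s}$, $s\in\cA_\lambda$.
\end{enumerate}
Property (J1) is part of the definition of $J_\lambda$, and (J2) is \cite[Theorem 3.1]{St}. Property (J3) is a weak form of the Pieri rule \cite[Theorem 6.1]{St}: it says nothing about the coefficients, not even that they are non-zero. It has a proof of a few lines, which we include in Appendix~\ref{app}.

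\section{Proof of main result}\label{proof}

\subsection{An intertwining relation}

Define a linear map $\theta\colon F[w]\to F$ by $\theta(fw^m)=V_{m+1}f$ for $f\in F$. Comparing \eqref{L} for $m$ and $m+1$ gives
\begin{equation}\label{shift}
\cL(w\eta)=\theta\eta+w(\cL+\ebar)\eta,\qquad \eta\in F[w].
\end{equation}
Extend $D$ to a linear operator $\cM$ on $F[w]$ by recursion on the power of $w$:
\begin{equation}\label{M}
\cM f=Df\quad(f\in F),\qquad \cM(w\eta)=w(\cM+\cL)\eta\quad(\eta\in F[w]).
\end{equation}

\begin{Lemma}\label{inter}
We have $D\theta=\theta(\cM+\cL)$.
\end{Lemma}

\begin{proof}
Let $f\in F$ and $k\ge1$. By \eqref{M},
\[
(\cM+\cL)(fw^{k-1})=(Df)w^{k-1}+\sum_{m=0}^{k-1}w^{k-1-m}\cL(fw^m).
\]
Apply $\theta$ and use \eqref{L}. The result is
\[
V_kDf+\Bigg(\binom k2\ebar\,V_k+k\sum_{a\ge1}V_{k+a}V_{-a}+\sum_{a=1}^{k-1}(k-a)V_aV_{k-a}\Bigg)f .
\]
By the symmetry $a\leftrightarrow k-a$, the factor $k-a$ in the last sum may be replaced by $k/2$. The operator in parentheses is then $[D,V_k]$, as one reads off from \eqref{D} and $[V_{-a},V_k]=\hbar k\,\delta_{ak}$. So the result is $DV_kf=D\theta(fw^{k-1})$.
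\end{proof}

\subsection{Construction of the eigenfunctions by induction on the degree}

\begin{Proposition}\label{ind}
For each $n\ge0$, the space $F[w]_n$ has an orthogonal basis $\{\psi_\lambda^s:|\lambda|=n,\ s\in\cA_\lambda\}$ such that
\begin{equation}\label{four}
\cL\psi_\lambda^s=[s]\psi_\lambda^s,\qquad \cM\psi_\lambda^s=c_\lambda\psi_\lambda^s,\qquad \pi_0\psi_\lambda^s=j_\lambda,\qquad \theta\psi_\lambda^s=j_{\lambda+s}.
\end{equation}
Moreover, $\tau_\lambda^s>0$ and $j_\lambda=\sum_s\tau_\lambda^s\psi_\lambda^s$.
\end{Proposition}

\begin{proof}
For $n=0$ take $\psi_\varnothing^{(0,0)}=1$. Let $n\ge1$, and assume the statement in degree $n-1$.

\medskip\noindent\emph{Step 1: splitting into blocks.} For $|\lambda|=n$ and $r\in\cR_\lambda$ put
\[
e_\lambda^r=w\,\psi_{\lambda-r}^r,\qquad y_r=[r]+\ebar=[r+(1,1)].
\]
The pairs $(\lambda-r,r)$ run exactly once through the index set in degree $n-1$, and $F[w]_n$ is the orthogonal sum of $F_n$ and $wF[w]_{n-1}$. So the vectors $j_\lambda$ and $e_\lambda^r$ together form an orthogonal basis of $F[w]_n$. Thus $F[w]_n$ is the orthogonal sum of the spaces
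\[
W_\lambda=\operatorname{span}\big(\{j_\lambda\}\cup\{e_\lambda^r:r\in\cR_\lambda\}\big).
\]
By (J2), \eqref{M} and the identity $c_{\lambda-r}+[r]=c_\lambda$, the operator $\cM$ acts on $W_\lambda$ as the scalar $c_\lambda$. By \eqref{shift} and the inductive hypothesis,
\begin{equation}\label{Le}
\cL e_\lambda^r=j_\lambda+y_re_\lambda^r .
\end{equation}
The vector $\cL j_\lambda$ is divisible by $w$, so it is a combination of the $e_\nu^r$. Self-adjointness and \eqref{Le} give $\langle e_\nu^r,\cL j_\lambda\rangle=\langle j_\nu,j_\lambda\rangle$, which vanishes unless $\nu=\lambda$. Hence
\begin{equation}\label{Lj}
\cL j_\lambda=\sum_{r\in\cR_\lambda}b_re_\lambda^r,\qquad b_r=\frac{\|j_\lambda\|^2}{\|e_\lambda^r\|^2}>0 .
\end{equation}

\medskip\noindent\emph{Step 2: diagonalizing a block.} Fix $\lambda$ and consider
\[
g(u)=u-\sum_{r\in\cR_\lambda}\frac{b_r}{u-y_r}.
\]
The poles $y_r$ are distinct and cut $\BR$ into $|\cR_\lambda|+1=|\cA_\lambda|$ intervals. On each of them $g'>0$, and $g$ runs from $-\infty$ to $+\infty$. So $g$ has a set $X$ of $|\cA_\lambda|$ real zeros, and
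\begin{equation}\label{g}
g(u)=\frac{\prod_{x\in X}(u-x)}{\prod_{r\in\cR_\lambda}(u-y_r)}.
\end{equation}
For $x\in X$ put
\[
\phi_x=j_\lambda+\sum_{r\in\cR_\lambda}\frac{b_r}{x-y_r}\,e_\lambda^r .
\]
By \eqref{Le} and \eqref{Lj}, $(x-\cL)\phi_x=g(x)j_\lambda=0$. The $\phi_x$ have distinct eigenvalues and their number is $\dim W_\lambda$, so they form an orthogonal basis of $W_\lambda$. We have $\langle\phi_x,j_\lambda\rangle=\|j_\lambda\|^2$, and $\|\phi_x\|^2=g'(x)\|j_\lambda\|^2$ by the definition of $b_r$. Therefore
\begin{equation}\label{exp}
j_\lambda=\sum_{x\in X}\frac{\phi_x}{g'(x)} .
\end{equation}

\medskip\noindent\emph{Step 3: identifying the eigenvalues.} Apply $\theta$ to \eqref{exp} and use Lemma~\ref{inter}:
\begin{equation}\label{pieri}
V_1j_\lambda=\sum_{x\in X}\frac{\theta\phi_x}{g'(x)},\qquad D\,\theta\phi_x=(c_\lambda+x)\,\theta\phi_x .
\end{equation}
The coefficient of $V_1^{n+1}$ in $\theta\phi_x$ is $1$, because $\theta$ maps $wF[w]$ into the ideal $(V_2,V_3,\dots)$. So for each $x\in X$, the vector $\theta\phi_x/g'(x)$ is non-zero and is the component of $V_1j_\lambda$ in the $(c_\lambda+x)$-eigenspace of $D$.

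On the other hand, (J2) and (J3) express $V_1j_\lambda$ as a combination of the $j_{\lambda+s}$, whose $D$-eigenvalues $c_\lambda+[s]$ are distinct. Hence every $x\in X$ equals $[s]$ for some $s\in\cA_\lambda$, and $\theta\phi_x$ is a multiple of $j_{\lambda+s}$. The coefficient of $V_1^{n+1}$ shows that $\theta\phi_x=j_{\lambda+s}$. Since $|X|=|\cA_\lambda|$, we get $X=\{[s]:s\in\cA_\lambda\}$.

Now $\psi_\lambda^s=\phi_{[s]}$ satisfies all four equations in \eqref{four}. By \eqref{g} and \eqref{tau}, $\tau_\lambda^s=1/g'([s])>0$, and \eqref{exp} is the required expansion of $j_\lambda$.
\end{proof}

\subsection{Cyclicity and uniqueness}

\begin{proof}[Proof of Theorem~\ref{main}]
In the expansion $j_\lambda=\sum_s\tau_\lambda^s\psi_\lambda^s$, the coefficients are non-zero and the eigenvalues $[s]$ are distinct. By Lagrange interpolation, $Z_\lambda$ is the span of the $\psi_\lambda^s$, $s\in\cA_\lambda$. Proposition~\ref{ind} now gives every assertion except the uniqueness in (3).

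The $x$-eigenspace of $\cL$ in $F[w]$ has as a basis the $\psi_\mu^t$ with $[t]=x$, and there is at most one such $t$ for each $\mu$. The map $\pi_0$ sends these vectors to the linearly independent $j_\mu$. So $\pi_0$ is injective on each eigenspace, which proves uniqueness.
\end{proof}

\section{Two consequences}\label{cons}

The following results were not used above, so we obtain new proofs of them.

\begin{Corollary}[Nazarov--Sklyanin \cite{NS2}; Kerov \cite{Ke}]\label{cor}
For every partition $\lambda$ and $u\in\BC\setminus\BR$,
\[
\pi_0(u-\cL)^{-1}j_\lambda=\frac{\prod_{r\in\cR_\lambda^+}(u-[r])}{\prod_{s\in\cA_\lambda}(u-[s])}\,j_\lambda,
\qquad
V_1j_\lambda=\sum_{s\in\cA_\lambda}\tau_\lambda^s\,j_{\lambda+s}.
\]
In particular, the operators $\pi_0\cL^\ell\colon F\to F$ commute with one another.
\end{Corollary}

\begin{proof}
Apply $\pi_0(u-\cL)^{-1}$ and $\theta$ in turn to $j_\lambda=\sum_s\tau_\lambda^s\psi_\lambda^s$, and use \eqref{four}. By \eqref{tau}, $\sum_s\tau_\lambda^s/(u-[s])$ is the partial fraction expansion of the displayed quotient.
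\end{proof}

\section{Comments and comparison with previous results}\label{comments}

\subsection{Comparison to earlier proofs}

The route to Theorem~\ref{main} taken in \cite{MM} has four stages:
\begin{enumerate}
\item the formula for the Sekiguchi--Debiard operators in infinitely many variables \cite{NS1};
\item the calculation of a Baker--Akhiezer vector in terms of monomial symmetric functions, which relates those operators to $\cL$ \cite{NS2};
\item the conversion of the outcome into the first formula of Corollary~\ref{cor} \cite[Section 8.2]{Mo};
\item the theory of cyclic vectors and a count of dimensions \cite{MM}.
\end{enumerate}
Section~\ref{proof} replaces all four.

Mickler's recent proof of the Macdonald analogue \cite[Section 3]{Mi2} shortens the last stage, but it too starts from a theorem of Nazarov and Sklyanin. In \cite{Mi3} he obtains corner contents as eigenvalues, in any rank, from the equivariant $K$-theory of a Hecke correspondence. The explicit Lax operator is then reached through the quantum toroidal algebra. The commuting operators can also be approached through Dunkl operators, as in Sergeev--Veselov \cite{SV} and Dunkl--Gorin \cite{DG}. None of this machinery is needed here.

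\subsection{Comments on the origin of the ingredients}

The closest earlier work is Mickler's sequel \cite{Mi1} to \cite{MM}. It contains the shift property underlying \eqref{shift}, and its Shift Theorem says in effect that $w\psi_{\lambda-r}^r$ lies in $Z_\lambda$. That theorem is derived there, by induction, from Theorem~\ref{main} and Kerov's Pieri formula. A commutation relation like \eqref{shift} and a recursion for eigenvectors over removable corners also appear in \cite{Mi3}. We reverse the order of deduction and use the vectors $w\psi_{\lambda-r}^r$ to \emph{define} the blocks.

We claim no novelty for Lemma~\ref{inter} as an identity. Chapuy and Do\l\k{e}ga \cite[Section 4]{CD} extend $D$ to a space with a catalytic variable and prove commutation relations of this kind. These express the iterated commutators of $D$ with $p_1$ through the operators that we write as $\theta\cL^k|_F$. The operator $\cM$ plays the role of the second member of the Benjamin--Ono Lax pair; compare \cite[Section 2]{NS2}. Because we define $\cM$ by the recursion \eqref{M}, we never have to verify the Lax equation $[\cM,\cL]=0$. It follows from \eqref{four}.

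Step 2 is the classical secular equation of a bordered diagonal matrix \cite{Go}, and $1/g$ is Kerov's function of two interlacing sequences \cite{Ke}. Climbing the Young graph one box at a time, with contents as eigenvalues, is in the spirit of Okounkov--Vershik \cite{OV}. The contribution of the present paper is the closed induction of Proposition~\ref{ind}. The equation $\theta\psi_\lambda^s=j_{\lambda+s}$ in one degree produces the blocks in the next, where Step 3 restores the equation and determines the spectrum at the same time.

\appendix

\section{Standard facts on Jack polynomials}\label{app}

This appendix matches \eqref{D} with Stanley's conventions and proves (J3).

\subsection{The Laplace--Beltrami operator}

Write $\partial_a=\partial/\partial p_a$. Substituting $V_a=-\ve_2p_a$ and $V_{-a}=-\ve_2\alpha a\,\partial_a$ in \eqref{D} gives
\[
\frac{D}{-\ve_2}=\frac12\sum_{a,b\ge1}\big((a+b)p_ap_b\partial_{a+b}+\alpha ab\,p_{a+b}\partial_a\partial_b\big)+(\alpha-1)\sum_{a\ge1}\binom a2p_a\partial_a .
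\]
By the chain rule, on symmetric polynomials in $x_1,\dots,x_N$ this is
\[
\frac\alpha2\sum_ix_i^2\frac{\partial^2}{\partial x_i^2}+\sum_{i\ne j}\frac{x_i^2}{x_i-x_j}\frac{\partial}{\partial x_i}-(N-1)\sum_ix_i\frac{\partial}{\partial x_i}.
\]
By \cite[Theorem 3.1]{St}, $J_\lambda$ is an eigenfunction of this operator with eigenvalue $\alpha\sum_i\binom{\lambda_i}2-\sum_i(i-1)\lambda_i=c_\lambda/(-\ve_2)$. This is (J2).

\subsection{Multiplication by $p_1$ adds a box}

The argument removes columns, in the manner of \cite[Section 5]{St}. Let $P_\mu$ be the monic Jack function, a non-zero multiple of $J_\mu$, and let $P_\mu^{(N)}$ be its restriction to $N$ variables. By triangularity, $P_\mu^{(N)}=0$ if $\mu$ has length $\ell(\mu)>N$, and the other $P_\mu^{(N)}$ are linearly independent. For $\ell(\mu)\le N$ we have \cite[VI, (4.17) and Section VI.10]{Mac}
\begin{equation}\label{col}
x_1\cdots x_N\,P_\mu^{(N)}=P_{\mu+(1^N)}^{(N)} .
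\end{equation}
Write $\mu^-$ for $\mu$ with its first column removed.

\begin{proof}[Proof of {\rm(J3)}]
Suppose that $P_\nu$ occurs in $p_1P_\lambda$, so that $|\nu|=|\lambda|+1$. We show that $\lambda\subset\nu$ by induction on $|\nu|$. Put $N=\ell(\nu)$. Restricting to $N$ variables shows that $\ell(\lambda)\le N$.

If $\ell(\lambda)=N$, then \eqref{col} shows that $P_{\nu^-}$ occurs in $p_1P_{\lambda^-}$. By induction $\lambda^-\subset\nu^-$, and so $\lambda\subset\nu$.

Now let $\ell(\lambda)<N$. The adjoint of $p_1$ is $\alpha\partial_1$, so by orthogonality $P_\lambda$ occurs in $\partial_1P_\nu$. The restriction of $\partial_1P_\nu$ to $N-1$ variables is the coefficient of $x_N^1$ in $P_\nu^{(N)}$. By \eqref{col} this coefficient is $x_1\cdots x_{N-1}P_{\nu^-}^{(N-1)}$. It vanishes if $\nu_N>1$, and equals $P_{(\nu_1,\dots,\nu_{N-1})}^{(N-1)}$ if $\nu_N=1$. Hence $\lambda=(\nu_1,\dots,\nu_{N-1})\subset\nu$.
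\end{proof}

\end{document}
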